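\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,booktabs}
\usepackage[breaklinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prob}[theorem]{Problem}
\newtheorem*{thmA}{Main Theorem A}
\newtheorem*{thmB}{Main Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\CC{\mathbb{C}}\def\FF{\mathbb{F}}\def\PP{\mathbb{P}}
\def\QQ{\mathbb{Q}}\def\ZZ{\mathbb{Z}}
\def\cO{\mathcal{O}}\def\cE{\mathcal{E}}\def\cF{\mathcal{F}}
\def\cL{\mathcal{L}}\def\cS{\mathcal{S}}\def\cK{\mathcal{K}}
\def\cT{\mathcal{T}}\def\cJ{\mathcal{J}}\def\cI{\mathcal{I}}
\def\Gr{\mathrm{Gr}}\def\GL{\mathrm{GL}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dv}{div}

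\title[Even nodal surfaces and Debarre--Voisin fourfolds]{Even nodal surfaces of K3 type in $\PP^3$\\ and Debarre--Voisin fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the even nodal surfaces of K3 type in $\PP^3$ whose Hodge structure has rank at least $21$, the rank of the primitive cohomology of a K3 surface. There are exactly three families: the known $16$-nodal quintics and $40$-nodal sextics, and a family of $80$-nodal septics. We show that these septics correspond to Debarre--Voisin fourfolds with a marked point, and that they carry the integral Hodge structure of the fourfold. A construction of $144$-nodal octics shows that the bound $21$ is sharp.
\end{abstract}

\maketitle

\section{Introduction}

A Kummer quartic is the quotient of a smooth surface by an involution with sixteen fixed points. The nodal surfaces in $\PP^3$ that are quotients of this kind, the surfaces with an \emph{even set of nodes}, were studied by Beauville \cite{Bea} and Catanese \cite{Cat}. Casnati and Catanese \cite{CC} proved that each of them is the determinant of a symmetric morphism of vector bundles. The explicit descriptions in \cite{Cat,CC,CT} reach degree six.

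Two of these families are tied to hyperk\"ahler geometry. The lines that meet a general line on a cubic fourfold form a surface $F$, which is a double cover of a $16$-nodal quintic \cite{Voi}. Huybrechts \cite{Huy}, refining results of Izadi and Shen, showed that the anti-invariant cohomology $H^2(F,\ZZ)^-$ contains the primitive cohomology of the variety of lines. Bernardara, Fatighenti, G.~Kapustka, M.~Kapustka, Manivel, Mongardi and Tanturri \cite{B+} described the analogous picture for $40$-nodal sextics, Gushel--Mukai fourfolds and double EPW sextics, and introduced the following notion.

\begin{definition}
An \emph{even nodal surface} is the quotient $\Delta=F/\iota$ of a smooth connected complex projective surface by an involution whose fixed locus is finite and non-empty. It is \emph{of K3 type} if the anti-invariant part of $H^{2,0}(F)$ is one-dimensional. We call $b=\dim H^2(F,\QQ)^-$ its \emph{rank}.
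\end{definition}

The quintics and the sextics are the only examples in $\PP^3$ found in \cite{B+}, whose authors ask for more examples coming from hyperk\"ahler manifolds. We address the underlying question.

\begin{prob}
What are the even nodal surfaces of K3 type in $\PP^3$, and which hyperk\"ahler manifolds do they come from?
\end{prob}

Our first result answers it in the two situations that motivate the definition. One is when $H^2(F)^-$ is at least as large as the primitive cohomology of a polarised K3 surface, that is, $b\ge 21$. The other is when $\Delta$ is the discriminant of a conic bundle on a Fano fourfold.

\begin{thmA}
Let $\Delta\subset\PP^3$ be an even nodal surface of K3 type, of degree $d$ and rank $b$. Then $5\le d\le 9$. Moreover:
\begin{enumerate}
\item if $d\le 7$, then $F$ is regular and $\Delta$ belongs to one of the three irreducible families of Table~\ref{table};
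\item if $b\ge 21$, or if $\Delta$ is the discriminant of a conic bundle $X\to\PP^3$ with $X$ a smooth Fano fourfold, then $d\le 7$;
\item there exist $144$-nodal octics of K3 type, with $b=20$ and $q(F)=1$.
\end{enumerate}
\end{thmA}

\begin{table}[ht]
\caption{The even nodal surfaces of K3 type in $\PP^3$ of rank at least $21$.}\label{table}
\begin{tabular}{cccl}\toprule
degree & nodes & rank & hyperk\"ahler fourfold\\ \midrule
$5$ & $16$ & $23$ & variety of lines of a cubic fourfold\\
$6$ & $40$ & $28$ & double EPW sextic\\
$7$ & $80$ & $29$ & Debarre--Voisin fourfold\\ \bottomrule
\end{tabular}
\end{table}

The irreducibility of the first two families is known \cite{Cat,CC,Zha}. We do not classify the octics, and we do not decide whether nonics of K3 type exist.

Our second result explains the last row of the table. Let $V$ be a vector space of dimension ten and $\sigma\in\wedge^3V^\vee$. Debarre and Voisin \cite{DV} proved that for general $\sigma$ the variety
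\[
Y_\sigma=\{U\in\Gr(6,V):\ \sigma|_U=0\}
\]
is a hyperk\"ahler fourfold, and that these fourfolds form a locally complete family. Given $U\in Y_\sigma$, projection from $U$ makes the hyperplane section $X_\sigma\subset\Gr(3,V)$ birational to a quadric bundle over $\PP^3$. We call $(\sigma,U)$ \emph{admissible} if the discriminant $\Delta_{\sigma,U}$ of this bundle is a surface with only nodes, over which the quadrics have corank two.

\begin{thmB}
A general pair $(\sigma,U)$ with $U\in Y_\sigma$ is admissible, and the following hold.
\begin{enumerate}
\item The map $(\sigma,U)\mapsto\Delta_{\sigma,U}$ is a bijection from the $\GL(V)$-orbits of admissible pairs to the projective equivalence classes of even nodal septics of K3 type. These septics form an irreducible unirational family with $24$ moduli.
\item For every such septic, the anti-invariant part $\Lambda$ of $H^2(F,\ZZ)/\mathrm{torsion}$, endowed with half the intersection form, is unimodular of signature $(2,27)$.
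\item For general $(\sigma,U)$, the double cover $F$ of $\Delta_{\sigma,U}$ maps birationally onto a surface in $Y_\sigma$ whose general point $U'$ satisfies $\dim(U\cap U')=3$. This map induces a primitive Hodge isometric embedding
\[
H^2(Y_\sigma,\ZZ)_{pr}\hookrightarrow\Lambda
\]
for the Beauville--Bogomolov form. Its orthogonal complement is a lattice of divisor classes of rank $7$ and discriminant $11$.
\end{enumerate}
\end{thmB}

Thus a point of a Debarre--Voisin fourfold plays the role of a line on a cubic fourfold, and (3) is the counterpart of \cite[Theorem 0.2]{Huy}. The surface $F$ is birational to a fibre of the variety of triangles introduced by Bazhov \cite{Baz}. To recover a trivector from a septic we follow the method of \cite{CC,CT}, based on Beilinson's theorem. It applies once $F$ is known to be regular, which is the main point of Main Theorem A. No proof relies on a computer.

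\medskip

Section~\ref{general} contains the bounds on the degree and the regularity of $F$. In Section~\ref{septics} we establish the correspondence between septics and trivectors, and in Section~\ref{DVsection} we compare the Hodge structures. The octics are constructed in Section~\ref{octics}. Section~\ref{open} lists the questions that remain.

\section{Generalities on even nodal surfaces}\label{general}

\subsection{Numerical invariants}
Let $\Delta\subset\PP^3$ be an even nodal surface of degree $d$. We denote by $N$ its set of $w$ nodes, by $\pi:F\to\Delta$ the double cover, and by $q$ the irregularity of $F$. Write $\pi_*\cO_F=\cO_\Delta\oplus\cL$. We use the following standard facts \cite{Cat,CC}.

The sheaf $\cL$ is reflexive of rank one, it satisfies $\cL^\vee\simeq\cL$, and it is not invertible at any node. Conversely, such a sheaf on a nodal surface defines a smooth double cover branched at the nodes. It is unique, because the minimal resolution of $\Delta$ is simply connected. We have $\omega_F=\pi^*\cO_\Delta(d-4)$, $q=h^1(\cL)$, and
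\begin{equation}\label{RR}
\chi(\cL(k))=\chi(\cO_\Delta(k))-w/4,\qquad h^i(\cL(k))=h^{2-i}(\cL(d-4-k)).
\end{equation}
If $d$ is even, then $w$ is divisible by $8$. Formulas \eqref{RR} also hold for the sheaf attached to an even subset of $N$, with $w$ its cardinality.

The surface $\Delta$ is of K3 type exactly when $h^0(\cL(d-4))=1$. In that case we denote by $s$ a generator. Then $d\ge5$, and
\begin{equation}\label{van}
H^0(\cL(k))=0\quad\text{for } k<d-4.
\end{equation}

\begin{lemma}\label{numerics}
If $\Delta$ is of K3 type, then
\[
w=4\binom{d-1}{3}+4q,\qquad b=\tfrac13(24-26d+12d^2-d^3)-4q.
\]
In particular $d\le9$, and $b\le 20$ if $d\ge 8$.
\end{lemma}

\begin{proof}
The first formula is \eqref{RR} for $\chi(\cL)=1-q$. The second follows from
\[
e(\Delta)=d^3-4d^2+6d-w,\qquad e(F)=2e(\Delta)-w,\qquad e(F)-e(\Delta)=b-4q.
\]
So $b+4q$ equals $23,28,29,24,11$ for $d=5,\dots,9$, and would be negative for $d\ge10$. For $d=8$ we have $w=140+4q$, so $q$ is odd.
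\end{proof}

\subsection{Symmetric morphisms}\label{symmetric}
Let $\cF$ be a vector bundle of odd rank on $\PP^3$. We call a symmetric morphism $\psi:\cF^\vee(a)\to\cF$ \emph{nodal} if its determinant defines a surface $\Delta$ with only nodes, at which $\psi$ has corank two. Equivalently, $\psi$ has corank at most two everywhere and is transversal to the rank strata. The degree $d$ of $\Delta$ has the parity of $a$. The adjugate of $\psi$ makes the cokernel self-dual, so that the set of nodes is even and we have an exact sequence \cite{Bar,CC}
\begin{equation}\label{res}
0\longrightarrow\cF^\vee(a)\stackrel{\psi}{\longrightarrow}\cF\longrightarrow\cL\big(\tfrac{a+d}{2}\big)\longrightarrow0.
\end{equation}
The square of the image of a section $t$ of $\cF$ is the restriction to $\Delta$ of $\mathrm{adj}(\psi)(t,t)$.

\subsection{Regularity of the double cover}

\begin{prop}\label{regular}
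If $\Delta$ is of K3 type and $d\le7$, then $q=0$.
\end{prop}

\begin{proof}
\emph{Step 1: extending one-forms to $\PP^3$.} By a theorem of Dimca, see \cite[Theorem 1.1]{Klo}, the nodes of a nodal surface of degree $d\le 7$ impose independent conditions on forms of degree $d$. Hence the sequence
\[
0\longrightarrow T_\Delta\longrightarrow T_{\PP^3}|_\Delta\longrightarrow\cI_{N/\Delta}(d)\longrightarrow0
\]
gives an injection $H^2(T_\Delta)\to H^2(T_{\PP^3}|_\Delta)$. By Serre duality and the vanishing of $H^1(\Omega^1_{\PP^3}(-4))$, the restriction map
\[
H^0(\Omega^1_{\PP^3}(d-4))\longrightarrow H^0(\Delta\setminus N,\Omega^1_\Delta(d-4))
\]
is surjective.

A holomorphic one-form $\eta$ on $F$ is anti-invariant, so $s\eta$ is invariant. Thus $s\eta$ is the restriction of a form $\theta=\sum\theta_i\,dx_i$, where the $\theta_i$ have degree $d-5$ and $\sum x_i\theta_i=0$. For $d=5$ this forces $\theta=0$, so $q=0$.

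Suppose that $\eta,\eta'$ are linearly independent one-forms, with extensions $\theta,\theta'$. Along the zero scheme of $s$ in $\Delta\setminus N$, both $\theta$ and $\theta'$ take values in the conormal line bundle of $\Delta$. So the minors $\theta_i\theta'_j-\theta_j\theta'_i$ are divisible by $s$ on $\Delta\setminus N$. The quotients are sections of $\cL(d-6)$, which vanish by \eqref{van}. As the minors have degree $2d-10<d$, they are zero.

It follows that $\theta=g\theta^0$ and $\theta'=f\theta^0$, for non-proportional polynomials $f,g$ and a polynomial form $\theta^0$. The coefficients of $\theta^0$ have positive degree, since $\sum x_i\theta^0_i=0$. Therefore $d=7$ and $f,g$ are linear. In particular $q\le1$ if $d=6$, and then $q=0$ because $8$ divides $w=40+4q$.

\smallskip
\emph{Step 2: the case $d=7$, $q\ge2$.} By Step 1, any two one-forms on $F$ are pointwise proportional. By the Castelnuovo--de Franchis theorem they all come from a fibration $F\to\Gamma$ onto a curve of genus $q$. The function $f/g=\eta'/\eta$ comes from $\Gamma$, so it defines a morphism $F\to\PP^1$, which descends to $\Delta$.

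The line $f=g=0$ must then lie on $\Delta$. So $\Delta$ has an equation $fA+gA'=0$, and the fibres of $\Delta\to\PP^1$ are the residual plane sextics. The general fibre is smooth and connected. Hence $\Gamma\to\PP^1$ has degree two, and $F$ is birational to $\Delta\times_{\PP^1}\Gamma$. Since $\pi$ is \'etale in codimension one, the fibres over the $2q+2$ branch points are double cubics.

Choose $f$ so that such a fibre lies in the plane $f=0$. The equation of $\Delta$ can then be written $fA''+gc^2=0$, with $c$ a cubic form. Its partial derivatives lie in the ideal $(f,c,A'')$. The scheme defined by this ideal is thus contained in the singular scheme of $\Delta$, which is finite and reduced. So it consists of $18$ nodes, all on the given fibre. Distinct fibres are disjoint, hence $80+4q\ge 18(2q+2)$. This contradicts $q\ge 2$.

\smallskip
\emph{Step 3: the case $d=7$, $q=1$.} Let $m$ be a generator of $H^1(\cL)$. Let $S_k$ be the space of forms of degree $k$, and $r_k$ the dimension of $S_km\subset H^1(\cL(k))$. By \eqref{RR} and \eqref{van}, the spaces $H^1(\cL(1))$ and $H^1(\cL(2))$ have dimension $7$. They are dual under the cup product of $F$, and $m\cup m=0$. Therefore $r_1+r_2\le7$.

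Take three linear forms without common zero on $\Delta$. Their Koszul complex, tensored with $\cL(3)$, splits into exact sequences
\[
0\to\cL\to\cL(1)^{\oplus3}\to\cK\to0,\qquad 0\to\cK\to\cL(2)^{\oplus3}\to\cL(3)\to0 .
\]
So the kernel of $H^1(\cL(1))^{\oplus 3}\to H^1(\cL(2))^{\oplus3}$ has dimension at most $h^1(\cL)+h^0(\cL(3))=2$. This map sends $(S_1m)^{\oplus3}$ into $(S_2m)^{\oplus3}$. Hence $3r_1-2\le3r_2$, that is, $r_1\le r_2$. We get $r_1\le3$. Also $r_2\le4$: this is clear if $r_1=3$, and $r_2\le3$ if $r_1\le2$.

Let $x\ne0$ be a linear form with $xm=0$, and $D$ its divisor on $\Delta$. Then $m$ is the coboundary of a non-zero principal part $c\in H^0(\cL(D)/\cL)$. The quadratic forms $g$ with $gm=0$ form a space of dimension at least $6$. For each of them, $gc$ lifts to the one-dimensional space $H^0(\cL(D)(2))\simeq H^0(\cL(3))$. So $gc=0$ for $g$ in a space of dimension at least $5$, and in particular for some $g$ not divisible by $x$.

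View $c$ as a principal part on $F$, and let $Z\neq0$ be its polar divisor. On each component of $Z$, the leading term of $c$ is a non-zero section of $\cO_F(Z)$. Hence $Z^2\ge0$.

On the other hand $xc=gc=0$, so the reduced curve $C=\pi(Z)$ lies in the conic $x=g=0$. A component $C_i$ of $C$ is a smooth rational curve of degree $e\le2$. It passes through $k\le6e$ nodes, since some partial derivative of the equation of $\Delta$ does not vanish on it. Adjunction on the minimal resolution gives
\[
C_i^2=-2-3e+k/2\le-2 .
\]
If $C$ is a pair of lines, their intersection number is at most $1$. In all cases $C\cdot C_i<0$ for every $i$. So $\pi^*C$ has negative intersection with each of its components, and these span a negative definite lattice. This contradicts $Z^2\ge0$.
\end{proof}

\subsection{A general fact about Fano conic bundles}
As in \cite{B+}, all the fibres of a conic bundle are plane conics.

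\begin{prop}\label{fano}
Let $f:X\to\PP^3$ be a conic bundle with $X$ a smooth Fano fourfold. If its discriminant is an even nodal surface of K3 type, then $d\le7$.
\end{prop}

\begin{proof}
Suppose that $d=8$ or $9$. Let $\cF=f_*\omega_X^{-1}$, with Chern classes $c_i\in\ZZ$. The fourfold is defined in the bundle of rank one quotients of $\cF$ by a symmetric morphism $\psi:\cF^\vee(a)\to\cF$, which is nodal because $X$ is smooth. Adjunction gives $a=c_1-4$, and $d=2c_1-3a$. Thus $c_1=12-d$ and $a=8-d$. The formula for the number of points of corank two \cite{Bar,HT}, the Segre classes and Riemann--Roch give
\begin{align*}
w&=4(64-16c_1+4c_2-c_3),\\
K_X^4&=2(c_1^3-2c_1c_2+c_3)-a(c_1^2-c_2),\\
\chi(\cF)&=\tfrac16(c_1^3-3c_1c_2+3c_3+11c_1)+c_1^2-2c_2+3 .
\end{align*}
Eliminating $c_2$ and $c_3$, we find
\[
K_X^4=4\chi(\cF)-20\quad(d=8),\qquad 3K_X^4=10\chi(\cF)-15-w/4\quad(d=9).
\]
Now $K_X^4>0$, and $w\ge224$ if $d=9$. By Kodaira vanishing, $h^0(\cF)=\chi(\cF)\ge6$.

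The cokernel of $\psi$ is $\cL(4)$, which has at most one section up to scalars. So $h^0(\cF^\vee(a))\ge5$. On this space, $\psi$ defines a quadratic form with values in $H^0(\cO(a))$, which has dimension at most one. There is therefore a non-zero isotropic section $u:\cF\to\cO(a)$. Over a general line of $\PP^3$, it defines a curve in $X$ of anticanonical degree at most $a\le0$, a contradiction.
\end{proof}

Lemma~\ref{numerics} and Propositions~\ref{regular} and~\ref{fano} prove Main Theorem A(2), and the numerical part of A(1).

\section{80-nodal septics and trivectors}\label{septics}

\subsection{The quadric bundle}
Fix $U\subset V$ of dimension six, and set $B=V/U$. We regard $\PP^3$ as the space of hyperplanes of $B$, with tautological subbundle $\cS\simeq\Omega^1(1)$. For $x\in\PP^3$, let $V_x\subset V$ be the preimage of $\cS_x$. Let
\[
\Sigma=\{\sigma\in\wedge^3V^\vee:\sigma|_U=0\},\qquad\Sigma_x=\{\tau\in\wedge^3V_x^\vee:\tau|_U=0\}.
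\]
The space $\Sigma$ has dimension $100$ and surjects onto each $\Sigma_x$.

Let $\cE$ be the bundle of rank $19$ whose fibre at $x$ consists of the maps $\varphi:\cS_x\to V_x$ that induce a homothety $t\cdot\mathrm{id}$ of $\cS_x$. After choosing a splitting $V=B\oplus U$ we write $\varphi=(t,v)$, according to
\[
\cE=\cO\oplus(\cS^\vee\otimes U).
\]
For $\sigma\in\Sigma$, the element $\varphi^*\sigma$ of $\wedge^3\cS^\vee\simeq\cO(1)$ is cubic in $\varphi$ and vanishes for $t=0$. Hence $\varphi^*\sigma=t\,Q_\sigma(\varphi)$ for a quadratic form $Q_\sigma$ on $\cE$ with values in $\cO(1)$. In a basis $e_1,e_2,e_3$ of $\cS_x$,
\begin{equation}\label{Q}
Q_\sigma(t,v)=t^2\sigma(e_1,e_2,e_3)+t\sum_{\rm cyc}\sigma(ve_1,e_2,e_3)+\sum_{\rm cyc}\sigma(e_1,ve_2,ve_3).
\end{equation}
This only depends on the image $\tau\in\Sigma_x$ of $\sigma$, and we also denote it by $Q_\tau$.

Sending $\varphi$ to its image identifies the open subset $t\neq0$ of the quadric bundle $Q_\sigma=0$ with the set of points of $X_\sigma$ that meet $U$ trivially. We view $Q_\sigma$ as a symmetric morphism $\cE(-1)\to\cE^\vee$. Its determinant has degree $19-12=7$ and defines $\Delta_{\sigma,U}$. The pair $(\sigma,U)$ is admissible when $Q_\sigma$ is nodal.

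\begin{lemma}\label{allforms}
The map $\sigma\mapsto Q_\sigma$ is an isomorphism $\Sigma\to H^0(\Sym^2\cE^\vee(1))$. The group $\Aut(\cE)$ is the group of those $g\in\GL(V)$ that preserve $U$ and act on $B$ by a scalar. Its actions on these two spaces agree up to scalars.
\end{lemma}

\begin{proof}
If $Q_\sigma=0$, then $\sigma$ vanishes on a dense subset of $\Gr(3,V)$. So the map is injective. We have
\[
\Sym^2\cE^\vee(1)=\cO(1)\oplus\big(U^\vee\otimes\cS(1)\big)\oplus\big(\wedge^2U^\vee\otimes\wedge^2\cS(1)\big)\oplus\big(\Sym^2U^\vee\otimes\Sym^2\cS(1)\big).
\]
By Bott's theorem these summands have $4$, $36$, $60$ and $0$ independent sections, for a total of $100$.

An element $g$ as in the statement acts on $\cE$ by $\varphi\mapsto g\circ\varphi$, and $(g\circ\varphi)^*\sigma=\varphi^*g^*\sigma$. Since $\cS$ is simple, $H^0(\cS)=0$ and $H^0(\cS^\vee)=B^\vee$, we have $\Aut(\cE)=(\CC^*\times\GL(U))\ltimes\Hom(B,U)$. So every automorphism comes from a unique $g$.
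\end{proof}

\subsection{The general pair is admissible}
The bundle $\Sym^2\cE^\vee(1)$ is not globally generated, so the usual Bertini theorem does not apply. The next lemma replaces it. We call $\tau\in\Sigma_x$ \emph{special} if $\ker Q_\tau$ contains a vector $(0,v)$ with $v$ of rank one.

\begin{lemma}\label{transversal}
The special elements form a closed subset of codimension at least $4$ in $\Sigma_x$. Let $\tau$ be non-special and $K=\ker Q_\tau$. Then the map
\[
\Sigma_x\longrightarrow\Sym^2K^\vee,\qquad\tau'\longmapsto Q_{\tau'}|_K,
\]
is surjective if $\dim K\le2$, and has rank at least $5$ if $\dim K\ge3$.
\end{lemma}

\begin{proof}
Let $ve_1=u\neq0$ and $ve_2=ve_3=0$. By \eqref{Q}, the vector $(0,v)$ lies in $\ker Q_\tau$ if and only if
\[
\tau(u,e_2,e_3)=0,\qquad\tau(u,e_2,U)=\tau(u,e_3,U)=0 .
\]
These are $11$ independent conditions, and $[v]$ varies in $\PP^2\times\PP^5$. This proves the first claim.

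We show next that no product $kk'$ of non-zero vectors of $K$ is annihilated by all the $Q_{\tau'}$. Suppose the contrary, with $k=(t,v)$ and $k'=(t',v')$. Polarising \eqref{Q}, we get
\[
tt'=0,\qquad tv'+t'v=0,\qquad ve_i\wedge v'e_j=ve_j\wedge v'e_i\quad\text{for all }i,j .
\]
The first two equations force $t=t'=0$. As $\tau$ is not special, $v$ has rank at least two. Set $u_i=ve_i$. When $u_i$ and $u_j$ are independent, the last equation shows that $v'e_i$ and $v'e_j$ lie in $\langle u_i,u_j\rangle$.

If $v$ has rank three, it follows that $v'e_i=\lambda_iu_i$, with $\lambda_i+\lambda_j=0$ for $i\neq j$. So $v'=0$, a contradiction. If $v$ has rank two, choose the basis so that $u_3=0$. Then $v'e_3=0$, and the matrix of $v'$ in the bases $(e_1,e_2)$ and $(u_1,u_2)$ is non-zero of trace zero. For an eigenvalue $\lambda$ of this matrix, $v'-\lambda v$ has rank one. So $\tau$ is special, again a contradiction.

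If $\dim K\le2$, every element of $\Sym^2K$ is a product, and surjectivity follows. Otherwise take $K'\subset K$ of dimension three. The products form a hypersurface in $\PP(\Sym^2K')$, which meets every line. So the annihilator of $\Sigma_x$ in $\Sym^2K'$ has dimension at most one.
\end{proof}

\begin{prop}\label{existence}
For general $\sigma\in\Sigma$, the pair $(\sigma,U)$ is admissible. For every admissible pair, $\Delta_{\sigma,U}$ is an even $80$-nodal septic of K3 type.
\end{prop}

\begin{proof}
At a quadratic form with kernel $K$, the normal space to the rank stratum is $\Sym^2K^\vee$. By Lemma~\ref{transversal}, the non-special $\tau$ of corank at least three have codimension at least $5$ in $\Sigma_x$. So the pairs $(x,\sigma)$ for which $\sigma|_{V_x}$ is special or of corank at least three form a closed subset of codimension at least $4$ in $\PP^3\times\Sigma$. This subset does not dominate $\Sigma$. On its complement, the universal form is transversal to the rank strata, by the same lemma. By generic smoothness, $Q_\sigma$ is nodal for general $\sigma$.

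For an admissible pair, \eqref{res} reads
\begin{equation}\label{septicres}
0\longrightarrow\cE(-1)\longrightarrow\cE^\vee\longrightarrow\cL(3)\longrightarrow0,
\end{equation}
where $\cE(-1)\simeq\Omega^3(3)\oplus\Omega^2(2)^{\oplus6}$ and $\cE^\vee\simeq\Omega^1(1)^{\oplus6}\oplus\cO$. All these summands except $\cO$ have no cohomology. So $h^0(\cL(3))=\chi(\cL(3))=1$. Since $\chi(\cO_\Delta(3))=21$, we get $w=80$.
\end{proof}

\subsection{How to recover the trivector}

\begin{prop}\label{converse}
Every even nodal septic of K3 type is of the form $\Delta_{\sigma,U}$, for an admissible pair that is unique up to $\GL(V)$.
\end{prop}

\begin{proof}
By Proposition~\ref{regular} we have $q=0$ and $w=80$. By \eqref{RR} and \eqref{van}, the only non-zero cohomology groups of $\cL(k)$ for $0\le k\le3$ have dimensions
\[
h^2(\cL)=1,\qquad h^1(\cL(1))=h^1(\cL(2))=6,\qquad h^0(\cL(3))=1 .
\]
Beilinson's theorem \cite{Bei} represents $\cL(3)$ by a complex whose term of degree $i$ is $\bigoplus_jH^{i+j}(\cL(3-j))\otimes\Omega^j(j)$. This is a resolution of the shape \eqref{septicres}, given by a morphism $\psi$ that need not be symmetric.

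The collection $(\Omega^3(3),\Omega^2(2),\Omega^1(1),\cO)$ is exceptional, so $\Ext^\bullet(\cE^\vee,\cE(-1))=0$. Let $\psi,\psi'$ be two resolutions of $\cL(3)$ of this shape. Morphisms between their cokernels then correspond bijectively to pairs of endomorphisms $(\alpha,\beta)$ with $\alpha\psi=\psi'\beta$. As $\cL$ is simple, there is exactly one non-zero such pair up to scalars, and it consists of automorphisms.

The transpose $\psi^t$ has cokernel $\mathcal{E}xt^1(\cL(3),\cO(-1))\simeq\cL^\vee(3)\simeq\cL(3)$. So $\alpha\psi=\psi^t\beta$ for some automorphisms $\alpha,\beta$. The pair $(\beta^t,\alpha^t)$ satisfies the same relation, hence equals $\epsilon(\alpha,\beta)$ for a scalar $\epsilon$. Therefore $(\alpha\psi)^t=\epsilon\,\alpha\psi$, and $\epsilon=\pm1$. The rank $19$ is odd and $\det\psi\ne0$, so $\epsilon=1$. By Lemma~\ref{allforms}, $\alpha\psi=Q_\sigma$ for some $\sigma\in\Sigma$. Its cokernel is $\cL(3)$, so $(\sigma,U)$ is admissible and $\Delta=\Delta_{\sigma,U}$.

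For uniqueness, the stabiliser of $U$ surjects onto $\GL(B)$. So it suffices to compare two symmetric resolutions $\psi,\psi'$ for the same surface. Write $\alpha\psi=\psi'\beta$, so that $\psi\alpha^t=\beta^t\psi'$. Then
\[
(\beta^t\alpha)\psi=\beta^t\psi'\beta=\psi(\alpha^t\beta).
\]
Hence $\beta^t\alpha$ is a scalar, and $\beta^t\psi'\beta$ is proportional to $\psi$. By Lemma~\ref{allforms}, the two trivectors lie in the same orbit.
\end{proof}

The same argument shows that an automorphism of $\cE$ preserving a nodal $Q_\sigma$ up to scalars is a homothety. Moreover $\Aut(\Delta)$ is finite, since $\Delta$ is of general type. So the stabiliser of $U$, which has dimension $76$, acts with finite isotropy groups on the admissible open subset of $\Sigma$. This gives $24$ moduli, and finishes the proofs of Main Theorems A(1) and B(1).

\subsection{The anti-invariant lattice}

\begin{prop}\label{unimodular}
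For every even nodal septic of K3 type, $H^2(F,\ZZ)$ has no $2$-torsion, and $\Lambda$ is unimodular of signature $(2,27)$.
\end{prop}

\begin{proof}
By \cite[Lemme 2]{Bea}, if $\mathrm{Pic}(F)$ has non-zero $2$-torsion, then $N$ is a disjoint union of two non-empty even subsets $N'$ and $N''$. Let $\cL',\cL''$ be the associated sheaves, and assume $|N'|\le40$. Endra\ss{} proved that on a nodal septic a non-empty even set of at most $40$ nodes has exactly $36$ nodes and is cut out by a contact quadric \cite[Theorem 1.10, Corollary 1.11]{End}. So $H^0(\cL'(1))\ne0$ and $|N''|=44$. By \eqref{RR},
\[
h^0(\cL''(2))+h^0(\cL''(1))\ge\chi(\cL''(2))=3,
\]
which implies $h^0(\cL''(2))\ge3$. Multiplying by a section of $\cL'(1)$ gives $h^0(\cL(3))\ge3$, a contradiction. So there is no $2$-torsion, and $H^{\rm odd}(F,\FF_2)=0$ since $q=0$.

As a module over $\ZZ[\iota]$, the lattice $H=H^2(F,\ZZ)/\mathrm{torsion}$ is the sum of a free module, of $n_+$ trivial modules and of $n_-$ sign modules. The Lefschetz fixed point formula gives $80=2+n_+-n_-$. The Borel spectral sequence with coefficients in $\FF_2$ degenerates: a fixed point splits off its bottom row, and the equivariant class of that point generates its top row. In high degree the equivariant cohomology of $F$ is that of the fixed locus, so $80=2+n_++n_-$.

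Thus $n_-=0$ and $\Lambda=(1-\iota^*)H$. For $\alpha\in H$ and $\lambda\in\Lambda$ we have
\[
\tfrac12(\alpha-\iota^*\alpha)\cdot\lambda=\alpha\cdot\lambda .
\]
So half the intersection form is integral on $\Lambda$. It is unimodular because $\Lambda$ is primitive in the unimodular lattice $H$. The signature is given by the Hodge index theorem.
\end{proof}

This is Main Theorem B(2).

\section{80-nodal septics and Debarre--Voisin fourfolds}\label{DVsection}

\subsection{The double cover as a surface of triangles}
Following \cite{Baz}, a \emph{triangle} for $\sigma$ is an ordered triple $(K_1,K_2,K_3)$ of three-dimensional subspaces of $V$, in direct sum, such that $\sigma$ vanishes on each $K_i\oplus K_j$. Triangles form a variety $\cT_\sigma$ with an action of $\mathfrak S_3$. Let $p_i:\cT_\sigma\to Y_\sigma$ send a triangle to the sum of the two spaces other than $K_i$. We denote by $\cJ$ the variety of pairs $(\sigma,U)$ with $\sigma|_U=0$. It is a vector bundle over $\Gr(6,V)$ with fibre $\Sigma$.

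\begin{prop}\label{triangles}
For general $(\sigma,U)\in\cJ$, the variety $\cT_\sigma$ is irreducible and $p_1^{-1}(U)$ is birational to $F$. The involution $\iota$ exchanges $K_2$ and $K_3$. The map $p_2$ induces a rational map $j:F\dashrightarrow Y_\sigma$, birational onto its image.
\end{prop}

\begin{proof}
Call a net of skew-symmetric forms on $U$ \emph{good} if it has exactly two isotropic three-spaces, and these are complementary. A general net is good, as in \cite{DV}. Indeed, the number of isotropic three-spaces is the Schubert number $\sigma_{2,1}^3=2$ on $\Gr(3,6)$. The pairs of three-spaces meeting in dimension one, respectively two, depend on $17$, respectively $14$, parameters, while they impose $18$, respectively $15$, conditions on the net.

To $x\in\PP^3$ we attach the net of forms $\sigma(e,\cdot,\cdot)|_U$, for $e\in\cS_x$. Let $G$ be the determinant of $Q_\sigma$ restricted to $\cS^\vee\otimes U$, a form of degree six. In \eqref{septicres}, the section $s$ is the image of $t\in H^0(\cE^\vee)$. So $G=s^2$ on $\Delta$ by \S\ref{symmetric}. In particular $G$ is not zero on $\Delta$, and $F$ is obtained by extracting its square root.

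By \eqref{Q}, the determinant of $Q_\sigma$ at $x$ is an affine function of the coefficient $\sigma(e_1,e_2,e_3)$, with leading coefficient $G(x)$. Hence the pairs $(x,\sigma)$ with $x\in\Delta_{\sigma,U}$ and $G(x)\neq0$ form an irreducible variety, on which the net takes general values. For general $\sigma$ there is thus a dense open subset $\Delta^\circ\subset\Delta$ on which $G\ne0$ and the net is good.

A vector $\varphi\in\cE_x$ with $t=1$ is the same as a complement $K_1$ of $U$ in $V_x$. Apply \eqref{Q} with a splitting for which $\cS_x=K_1$. We see that $\varphi\in\ker Q_\sigma$ if and only if $\sigma(K_1,K_1,V_x)=0$. When this holds and $K\subset U$, the form $\sigma$ vanishes on $K_1\oplus K$ if and only if $K$ is isotropic for the net. So a triangle with $K_2\oplus K_3=U$ amounts to:
\begin{itemize}
\item a point $x\in\Delta$ and a vector of $\ker Q_\sigma(x)$ with $t=1$;
\item an ordered pair of complementary isotropic three-spaces for the net at $x$.
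\end{itemize}

Over $\Delta^\circ$ the kernel vector exists and is unique, so these triangles form a double cover of $\Delta^\circ$. The spaces $\cS_x^\vee\otimes K_2$ and $\cS_x^\vee\otimes K_3$ are complementary maximal isotropic subspaces of the non-degenerate quadratic space $\cS_x^\vee\otimes U$. Their dimension $9$ is odd, so they belong to opposite families. The double cover is therefore given by the square root of $G$, and it is $\pi^{-1}(\Delta^\circ)$. On this cover $p_2$ is injective, because $U'=K_1\oplus K_3$ determines both $V_x=U+U'$ and $K_3=U\cap U'$.

Finally, the union $\cT$ of all the $\cT_\sigma$ is a vector bundle over an open subset of $\Gr(3,V)^3$, so it is irreducible. The triangles just described contain a non-empty open subset of $\cT$. They are therefore dense in the general fibre of $\cT\to\cJ$. Both $\cT\to\cJ$ and $\cJ\to\wedge^3V^\vee$ are dominant with irreducible general fibre, hence so is their composition.
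\end{proof}

Bazhov proved that the triangles form a Lagrangian subvariety of $Y_\sigma^3$. What we need is a non-vanishing statement, which follows from the regularity of $F$.

\begin{lemma}\label{nonzero}
Let $\omega$ be the symplectic form of $Y_\sigma$. For general $(\sigma,U)$, we have $(1-\iota^*)j^*\omega\neq0$.
\end{lemma}

\begin{proof}
Replace $\cT_\sigma$ by a smooth projective model on which the $p_i$ are morphisms, and set $\omega_i=p_i^*\omega$. Suppose that $\omega_2-\omega_3$ restricts to zero on the general fibre of $p_1$. This fibre is connected and has no holomorphic one-forms, being birational to $F$. So the component of $\omega_2-\omega_3$ in $p_1^*\Omega^1_{Y_\sigma}\otimes\Omega^1_{\cT_\sigma/Y_\sigma}$ vanishes as well. Hence $\omega_2-\omega_3$ is the pull-back by $p_1$ of a rational two-form.

Such a pull-back is invariant under the transposition $(23)$, whereas $\omega_2-\omega_3$ changes sign. So $\omega_2=\omega_3$, and by symmetry $\omega_1=\omega_2$. The $p_i$ are dominant and $\omega$ is non-degenerate, so $dp_1$ and $dp_2$ have the same kernel at a general point. Then $p_2$ contracts the general fibre of $p_1$, which contradicts Proposition~\ref{triangles}.
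\end{proof}

\subsection{Comparing the Hodge structures}
Let $T=H^2(Y_\sigma,\ZZ)_{pr}$, with the Beauville--Bogomolov form $(\cdot,\cdot)$. This lattice has rank $22$ and discriminant $11$. Benedetti and Song proved that the incidence correspondence identifies $T$, up to the sign of the form, with the vanishing cohomology $H^{20}(X_\sigma,\ZZ)_{van}$ \cite[Theorem 1.1]{BS}.

By Lefschetz theory \cite[Chapters 2 and 3]{VoiBook}, $T$ is therefore spanned by vanishing cycles $\delta$, of square $-2$. Up to sign they form a single orbit under the monodromy group $M$ of the smooth hyperplane sections $X_\sigma$. The group $M$ contains the reflections $\gamma\mapsto\gamma+(\gamma,\delta)\delta$, and it acts irreducibly on $T\otimes\CC$.

\begin{prop}
For general $(\sigma,U)$, a rational multiple of $(1-\iota^*)j^*$ is a primitive Hodge isometric embedding of $T$ into $\Lambda$.
\end{prop}

\begin{proof}
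Through its graph, $j$ defines a morphism of Hodge structures
\[
\rho=(1-\iota^*)j^*:T\otimes\QQ\longrightarrow\Lambda\otimes\QQ,
\]
which is non-zero by Lemma~\ref{nonzero}. The surface $F$ and the map $j$ are defined in families over a dense open subset $\Sigma^\circ\subset\Sigma$. So $\rho$ commutes with the action of $\pi_1(\Sigma^\circ)$.

This group acts on $T$ through the whole of $M$. To see this, let $\cJ^\circ\subset\cJ$ be the open set of pairs with $X_\sigma$ smooth. Its fundamental group surjects onto $M$, because the general $Y_\sigma$ is irreducible. Moreover $\cJ^\circ$ is a fibre bundle over the simply connected $\Gr(6,V)$, and its fibre is a dense open subset of $\Sigma$, which we may assume contains $\Sigma^\circ$.

It follows that $\rho$ is injective. It pulls the form of $\Lambda$ back to $\mu(\cdot,\cdot)$ for some rational number $\mu$, which is positive by the Hodge--Riemann relations. The lattice $T'=\rho^{-1}(\Lambda)$ is $M$-invariant. Rescale $\rho$ so that one vanishing cycle, and hence every one, is a primitive vector of $T'$. Then $T\subset T'$. For $\gamma\in T'$ we have $(\gamma,\delta)\delta\in T'$, so $(\gamma,\delta)\in\ZZ$. Thus $T\subset T'\subset T^\vee$. As $11$ is prime, $T'=T$ or $T'=T^\vee$.

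With the form $\mu(\cdot,\cdot)$, the lattice $T'$ is primitive of corank $7$ in $\Lambda$, which is unimodular by Proposition~\ref{unimodular}. So its discriminant group is generated by at most $7$ elements. The values of $(\cdot,\cdot)$ on $T$ are coprime, so $\mu$ is an integer.

If $T'=T^\vee$, then integrality forces $11$ to divide $\mu$. The discriminant group $\frac1\mu T/T^\vee$ then needs at least $21$ generators, which is impossible. So $T'=T$. Its discriminant group $\frac1\mu T^\vee/T$ contains $(\ZZ/\mu)^{22}$, and therefore $\mu=1$.
\end{proof}

The orthogonal complement of $T$ in $\Lambda$ has rank $7$ and discriminant $11$. It is orthogonal to $H^{2,0}(F)$, so it consists of divisor classes. Main Theorem B is now proved.

\section{144-nodal octics and elliptic quartic curves}\label{octics}

In this section we prove Main Theorem A(3). Our octics contain an elliptic quartic curve, and four quadrics through this curve touch them along sextic curves.

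\subsection{The construction}
Let $\phi:Z\to E$ be an isogeny of degree three between elliptic curves, and $A$ a line bundle of degree four on $Z$. By the theorem of the square, $\phi^*\det\phi_*A\simeq A^3$. Twisting $\det\phi_*A$ by a non-trivial element of $\ker\phi^*$, we get a line bundle $A'$ of degree four on $E$ with
\[
\phi^*A'\simeq A^3,\qquad A'\not\simeq\det\phi_*A .
\]
In a suitable basis $y_1,\dots,y_4$ of $H^0(A')$, the curve $E$ has equations
\begin{equation}\label{E}
\sum a_iy_i^2=\sum a_i\lambda_iy_i^2=0,\qquad a_i=\prod_{j\neq i}(\lambda_i-\lambda_j)^{-1},
\end{equation}
with distinct $\lambda_i$. Note that $\sum a_i\lambda_i^k=0$ for $0\le k\le2$. So \eqref{E} says that the $y_i^2$ are the values at the $\lambda_i$ of a polynomial of degree at most one. Each $y_i$ has four simple zeros.

\begin{lemma}\label{mult}
The map $H^0(A)^{\oplus4}\to H^0(A^4)$ sending $(\ell_i)$ to $\sum\ell_i\,\phi^*y_i$ is bijective.
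\end{lemma}

\begin{proof}
Both spaces have dimension $16$. The kernel is $\Hom(\mathcal M^\vee,\phi_*A)$, where $\mathcal M$ is the kernel of $H^0(A')\otimes\cO_E\to A'$. Both bundles have rank three and degree four. The first is stable by \cite{EL}. The second is semistable, since its pull-back to $Z$ is, and hence stable. Their determinants differ, so there is no non-zero morphism between them.
\end{proof}

Embed $Z$ in $\PP^3$ by $A$. Choose generators $g_0,g_1$ of its ideal such that the four quadrics $x_i=g_0-\lambda_ig_1$ are smooth.

\begin{lemma}\label{interp}
There are cubic forms $c_i$ restricting to $\phi^*y_i$ on $Z$, and sextic forms $P_0,P_1$, such that $P_0+\lambda_iP_1\equiv c_i^2\pmod{x_i}$ for $i=1,\dots,4$.
\end{lemma}

\begin{proof}
Start with any lifts $c_i$. By \eqref{E}, there are quartic forms $u_0,u_1,v_0,v_1$ with
\[
\sum a_ic_i^2=g_0u_0+g_1u_1,\qquad\sum a_i\lambda_ic_i^2=g_0v_0+g_1v_1 .
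\]
Replacing $c_i$ by $c_i+g_1\ell_i$ leaves $v_0$ unchanged and adds $2\sum a_i\ell_i\phi^*y_i$ to $u_1|_Z$. By Lemma~\ref{mult}, we may assume that $u_1+v_0$ vanishes on $Z$. We are free to change $u_1$ by a multiple of $g_0$ and $v_0$ by a multiple of $g_1$, adjusting $u_0$ and $v_1$. So we may assume that $u_1+v_0=0$.

Choose quartic forms $r_i$ with
\[
\sum a_ir_i=-u_0,\qquad\sum a_i\lambda_ir_i=u_1,\qquad\sum a_i\lambda_i^2r_i=v_1 .
\]
The forms $z_i=c_i^2+x_ir_i$ then satisfy $\sum a_iz_i=\sum a_i\lambda_iz_i=0$. Hence $z_i=P_0+\lambda_iP_1$ for some $P_0,P_1$.
\end{proof}

For $\kappa\in\CC$, let $\Delta_\kappa$ be the octic with equation
\[
\Psi_\kappa=g_1P_0+g_0P_1+\kappa\,x_1x_2x_3x_4 .
\]

\subsection{The nodes and the double cover}

\begin{prop}
For general $\kappa$, the surface $\Delta_\kappa$ is an even $144$-nodal octic of K3 type. It has $q=1$ and $b=20$.
\end{prop}

\begin{proof}
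Let $C_i$ be the sextic curve $x_i=c_i=0$. By Lemma~\ref{interp},
\[
\Psi_\kappa=g_1c_i^2+x_i\Big(R_i+\kappa\prod_{j\ne i}x_j\Big)
\]
for a sextic form $R_i$ independent of $\kappa$. By Bertini's theorem, the general $\Delta_\kappa$ is smooth outside $Z\cup\bigcup C_i$. Along $Z$ we have $d\Psi_\kappa=P_0\,dg_1+P_1\,dg_0$. This never vanishes, because the $y_i$ have no common zero. So $\Delta_\kappa$ is smooth along $Z$, and consequently $R_i$ does not vanish on $C_i\cap Z$.

The scheme $C_i\cap Z$ is reduced, and $Z$ is ample on the quadric $x_i=0$. So $C_i$ is reduced. On $C_i\setminus Z$, the singular points of $\Delta_\kappa$ form the fibre over $-\kappa$ of the function $R_i/\prod_{j\ne i}x_j$. The denominator is proportional to $g_1^3$ on $C_i$, so this function is a finite morphism $C_i\to\PP^1$ of degree $36$. For general $\kappa$, the fibre consists of $36$ reduced points at which $C_i$ is smooth. At each of them $g_1\neq0$, and $x_i$, $c_i$, $R_i+\kappa\prod_{j\neq i}x_j$ are local coordinates. So these points are nodes, and we get $144$ nodes in all.

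On $\Delta_\kappa$ we have $\dv(x_i)=Z+2C_i$. Hence the sheaf
\[
\cL=\cO_{\Delta_\kappa}(-2Z-C_1-C_2-C_3-C_4)(4)
\]
is self-dual. Each node lies on exactly one $C_i$, which is smooth there, so $\cL$ is not invertible at any node. The set of nodes is therefore even.

The sections of $\cL(4)$ are the octic forms $\Theta$, taken modulo $\Psi_\kappa$, that vanish on the divisor $2Z+\sum C_i$ of $\Delta_\kappa$. One of them is $x_1x_2x_3x_4$. For any such $\Theta$, the differential $d\Theta$ is a constant multiple of $d\Psi_\kappa$ along $Z$. After subtracting a multiple of $\Psi_\kappa$, we may assume that $\Theta$ lies in $(g_0,g_1)^2$, say
\[
\Theta=g_1^2W_0+g_0g_1W_1+g_0^2W_2 .
\]
Set $W(\lambda)=W_0+\lambda W_1+\lambda^2W_2$, so that $\Theta\equiv g_1^2W(\lambda_i)\pmod{x_i}$. As $\Theta$ vanishes on $C_i$, we have $W(\lambda_i)\equiv\ell_ic_i\pmod{x_i}$ for a linear form $\ell_i$.

Restricting the identity $\sum a_iW(\lambda_i)=0$ to $Z$ gives $\sum a_i\ell_i\phi^*y_i=0$. By Lemma~\ref{mult} all the $\ell_i$ vanish, so $\Theta$ is a multiple of $x_1x_2x_3x_4$. Thus $h^0(\cL(4))=1$, and $\Delta_\kappa$ is of K3 type. The values of $q$ and $b$ are given by Lemma~\ref{numerics}.
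\end{proof}

This ends the proof of Main Theorem A. It also shows that Proposition~\ref{regular} does not extend to degree eight.

\section{Open problems}\label{open}

By Lemma~\ref{numerics}, an even nodal surface of K3 type in $\PP^3$ that is not in Table~\ref{table} is an octic with $144$, $152$ or $160$ nodes, or a nonic with $224$, $228$ or $232$ nodes. Among these, only a $224$-nodal nonic would have a regular double cover.

\begin{prob}
Do nonics of K3 type exist? Is every octic of K3 type a deformation of those of Section~\ref{octics}?
\end{prob}

The quintics and sextics are discriminants of conic bundles, and the septics have this property birationally. Indeed, an isotropic three-space of the net at the generic point of $\PP^3$ is defined over an extension of $\CC(\PP^3)$ of degree at most two. Over this extension $Q_\sigma$ has an isotropic subspace of dimension nine. So the even Clifford algebra of $Q_\sigma$ is Brauer equivalent to a quaternion algebra, ramified exactly along $\Delta_{\sigma,U}$.

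\begin{prob}
Is the corresponding conic fibration birational to a smooth Fano fourfold of K3 type?
\end{prob}

Finally, two questions raised in \cite{B+} make sense for the septics.

\begin{prob}
Is the double cover $F$ of a septic of K3 type simply connected? Is its involution induced by a non-symplectic involution of a hyperk\"ahler manifold?
\end{prob}

\begin{thebibliography}{Voi03}

\bibitem[Bar80]{Bar} W.~Barth, \emph{Counting singularities of quadratic forms on vector bundles}, in Vector bundles and differential equations (Nice, 1979), Progr. Math. 7, Birkh\"auser, 1980.

\bibitem[Baz18]{Baz} I.~Bazhov, \emph{On the variety of triangles for a hyper-K\"ahler fourfold constructed by Debarre and Voisin}, arXiv:1801.06795.

\bibitem[Bea80]{Bea} A.~Beauville, \emph{Sur le nombre maximum de points doubles d'une surface dans $\PP^3$ $(\mu(5)=31)$}, in Journ\'ees de g\'eom\'etrie alg\'ebrique d'Angers (1979), Sijthoff \& Noordhoff, 1980.

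\bibitem[Bei78]{Bei} A.~Beilinson, \emph{Coherent sheaves on $\PP^n$ and problems of linear algebra}, Funct. Anal. Appl. 12 (1978).

\bibitem[BS21]{BS} V.~Benedetti, J.~Song, \emph{Some divisors in the moduli space of Debarre--Voisin varieties}, arXiv:2106.06859.

\bibitem[B+24]{B+} M.~Bernardara, E.~Fatighenti, G.~Kapustka, M.~Kapustka, L.~Manivel, G.~Mongardi, F.~Tanturri, \emph{Even nodal surfaces of K3 type}, arXiv:2402.08528.

\bibitem[CC97]{CC} G.~Casnati, F.~Catanese, \emph{Even sets of nodes are bundle symmetric}, J. Differential Geom. 47 (1997).

\bibitem[Cat81]{Cat} F.~Catanese, \emph{Babbage's conjecture, contact of surfaces, symmetric determinantal varieties and applications}, Invent. Math. 63 (1981).

\bibitem[CT07]{CT} F.~Catanese, F.~Tonoli, \emph{Even sets of nodes on sextic surfaces}, J. Eur. Math. Soc. 9 (2007).

\bibitem[DV10]{DV} O.~Debarre, C.~Voisin, \emph{Hyper-K\"ahler fourfolds and Grassmann geometry}, J. Reine Angew. Math. 649 (2010).

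\bibitem[EL92]{EL} L.~Ein, R.~Lazarsfeld, \emph{Stability and restrictions of Picard bundles, with an application to the normal bundles of elliptic curves}, in Complex projective geometry, London Math. Soc. Lecture Note Ser. 179, 1992.

\bibitem[End98]{End} S.~Endra\ss, \emph{Minimal even sets of nodes}, J. Reine Angew. Math. 503 (1998).

\bibitem[HT84]{HT} J.~Harris, L.~Tu, \emph{On symmetric and skew-symmetric determinantal varieties}, Topology 23 (1984).

\bibitem[Huy21]{Huy} D.~Huybrechts, \emph{Nodal quintic surfaces and lines on cubic fourfolds}, with an appendix by J.~Ottem, arXiv:2108.10532.

\bibitem[Klo16]{Klo} R.~Kloosterman, \emph{Nodal surfaces with obstructed deformations}, arXiv:1612.06726.

\bibitem[Voi86]{Voi} C.~Voisin, \emph{Th\'eor\`eme de Torelli pour les cubiques de $\PP^5$}, Invent. Math. 86 (1986).

\bibitem[Voi03]{VoiBook} C.~Voisin, \emph{Hodge theory and complex algebraic geometry II}, Cambridge University Press, 2003.

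\bibitem[Zha16]{Zha} Y.~Zhao, \emph{Deformations of nodal surfaces}, PhD thesis, Leiden University, 2016.

\end{thebibliography}

\end{document}
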